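\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}

\def\vH{\check H}
\def\Cech{\v Cech}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\nd{\noindent}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Pattern-equivariant cohomology without inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sadun's theorem that the pattern-equivariant (PE)
cochains of a tiling, with values in any Abelian group, compute the \Cech{}
cohomology of the tiling space. We filter the tiling space by the dimension
of the cell containing the origin, and find that the PE cochain complex is
the cellular complex of this filtration. No collared tiles, approximants or
inverse limits are needed. Filtering by skeleta also yields Kellendonk and
Putnam's theorem on PE forms, without branched manifolds.
\end{abstract}

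\maketitle

\section{Background}

Pattern-equivariant (PE) cohomology describes the \Cech{} cohomology of a
tiling space by means of data on a single tiling. Kellendonk and Putnam
\cite{K,KP} did this for real coefficients, using differential forms.
Sadun \cite{Sadun} did it for coefficients in any Abelian group, using
cellular cochains.

Sadun's proof is the one given in later accounts \cite{survey,Walton}. It
rests on G\"ahler's construction (see \cite{inverse}) and has five steps.
One glues $n$-collared tiles into CW complexes $\Gamma_n$, proves that the
tiling space is their inverse limit, recognizes PE cochains as pullbacks
from the $\Gamma_n$, identifies cellular with \Cech{} cohomology on each
$\Gamma_n$, and passes to the limit by the continuity of \Cech{} cohomology.

The fourth step is classically proved by filtering a complex by its
skeleta. In this paper we apply that argument once, to the tiling space
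itself. The first, second and fifth steps disappear, and the third becomes
the remark that a PE cochain is a locally constant function on a set of
tilings. We never have to compute a coboundary, since the orbit map
matches the two differentials by naturality.

The ingredients have appeared before. The transversals $\Xi_k$ used below
are those of Savinien and Bellissard \cite{SB}, and their relation to PE
cochains is explained by Boulmezaoud and Kellendonk \cite{BK}. The
decomposition of a tiling space into products of a transversal and a
polyhedron is in \cite{BBG}. Filtrations by skeleta underlie the spectral
sequences for $K$-theory in \cite{FH,SB}, and \cite{SB} is the closest
earlier work. In \cite{SB,BK}, however, the comparison with \Cech{}
cohomology still goes through approximants. Our contribution is to make
that comparison directly.

Our hypotheses are those of \cite{Sadun}. Thus $T$ is a tiling of $\R^d$ by
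polyhedra, possibly labeled and not necessarily convex, which fall into
finitely many translation classes and meet along whole faces. The faces
give $\R^d$ a CW structure, with $k$-skeleton $X^k$. Such a tiling has
finite local complexity: up to translation, it has finitely many patches
of diameter below any given bound. We assume neither aperiodicity nor
repetitivity.

Let $B_r$ be the closed ball of radius $r>0$ about the origin. Two tilings
{\em agree on $B_r$} if they have the same tiles meeting $B_r$. The
{\em tiling space} $\Omega$ consists of the tilings all of whose patches
occur, up to translation, in $T$. It carries the usual metrizable topology,
in which tilings are close when a small translation makes them agree on a
large ball.

Fix an Abelian group $G$, and orient the cells compatibly with translation.
A cellular $k$-cochain $\alpha$ on $T$ with values in $G$ is {\em PE} if
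there is an $r$ with the following property: $\alpha(e)=\alpha(e')$
whenever $T-x$ and $T-y$ agree on $B_r$ for some interior points $x$ of $e$
and $y$ of $e'$. With the cellular coboundary, these cochains form a complex
$C^*_P(T,G)$. Our main goal is:

\begin{thm}[Sadun]\label{integer}
For every Abelian group $G$, and in particular for $G=\Z$, the cohomology
of $C_P^*(T,G)$ is isomorphic to $\vH^*(\Omega,G)$.
\end{thm}

Similarly, a smooth form on $\R^d$ is {\em PE} if, for some $r$, its
coefficients at $x$ and $y$ are equal whenever $T-x$ and $T-y$ agree on
$B_r$. These forms make up a subcomplex $\Lambda_P^*(T)$ of the de Rham
complex.

\begin{thm}[Kellendonk--Putnam]\label{real}
The cohomology of $\Lambda^*_P(T)$ is isomorphic to $\vH^*(\Omega,\R)$.
\end{thm}

In section 2 we prove Theorem \ref{integer}. In section 3, which is not
needed for that proof, we deduce Theorem \ref{real}. The appendix recalls
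the textbook argument for cellular cohomology.

\section{Skeleta and integer-valued PE cohomology}

In this section all cohomology has coefficients in $G$, and $D^k$ is the
closed unit ball in $\R^k$, with $\partial D^0=\emptyset$. We use the
Eilenberg--Steenrod axioms for \Cech{} cohomology and three standard facts
\cite[Chapters IX, X]{ES}, \cite[Chapter 6]{Spanier}.

\begin{itemize}
\item[(a)] {\em Excision.} A map of compact Hausdorff pairs
$(Y,A)\to(Z,B)$ that takes $Y\setminus A$ bijectively onto $Z\setminus B$
induces isomorphisms in \Cech{} cohomology.
\item[(b)] {\em Suspension.} For compact Hausdorff $K$, there is an
isomorphism $\vH^j(K\times D^k,K\times\partial D^k)\cong\vH^{j-k}(K)$,
natural in $K$. In particular $\vH^k(D^k,\partial D^k)=G$.
\item[(c)] {\em Cellular cochains.} For a CW complex with skeleta $X^k$,
the groups $\vH^k(X^k,X^{k-1})$ and the connecting maps of the triples
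$(X^{k+1},X^k,X^{k-1})$ form the cellular cochain complex. The value of a
class on a cell is its pullback to $\vH^k(D^k,\partial D^k)=G$ by the
characteristic map.
\end{itemize}

We also use the usual principle behind cellular cohomology, whose proof is
recalled in the appendix.

\begin{thm}\label{cellular}
Let $\emptyset=Y^{-1}\subset Y^0\subset\cdots\subset Y^d=Y$ be compact
Hausdorff spaces such that $\vH^j(Y^k,Y^{k-1})=0$ for $j\ne k$. Then
$\vH^*(Y)$ is naturally isomorphic to the cohomology of the complex formed
by the groups $\vH^k(Y^k,Y^{k-1})$ and the connecting maps of triples.
\end{thm}

We first rewrite the PE cochains. Choose a characteristic map
$\chi_e:D^k\to e$ for one $k$-cell in each translation class, respecting
its orientation, and put $\chi_{e+x}=\chi_e+x$. Call $\chi_e(0)$ the
{\em center} of $e$. Let $\Xi_k$ be the set of tilings $S\in\Omega$ having
a $k$-cell centered at the origin, and write $\chi_S$ for the
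characteristic map of that cell.

By finite local complexity, agreement on $B_r$ partitions $\Xi_k$ into
finitely many pieces. Give $\Xi_k$ the metrizable topology generated by
these pieces, for all $r$. It is compact: by a diagonal argument, every
sequence has a subsequence that stabilizes on each ball, and the limiting
tiling lies in $\Xi_k$. So every open cover is refined by one of our
partitions. The definition of \Cech{} cohomology now shows that
$\vH^j(\Xi_k)=0$ for $j\neq0$, and that $\vH^0(\Xi_k)$ is the group of
functions $f:\Xi_k\to G$ that are constant on the pieces of one of the
partitions.

Each $k$-cell $e$ of $T$ gives a point $T_e=T-\chi_e(0)$ of $\Xi_k$. Call
$e$ and $e'$ {\em $r$-equivalent} if $T_e$ and $T_{e'}$ agree on $B_r$. A
cochain is PE exactly when it is constant on $r$-equivalence classes for
some $r$. (Testing at centers instead of arbitrary interior points changes
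the radius by at most $L$, the largest diameter of a tile.) Every piece of
every partition contains some $T_e$, because all patches of tilings in
$\Omega$ occur in $T$. Hence we have an isomorphism
\begin{equation}\label{functions}
\vH^0(\Xi_k)\xrightarrow{\ \cong\ }C^k_P(T,G),\qquad
f\longmapsto\bigl(e\mapsto f(T_e)\bigr).
\end{equation}

Now let $\Omega^k$ be the set of tilings in $\Omega$ whose $k$-skeleton
contains the origin, so that $\Omega^{-1}=\emptyset$ and $\Omega^d=\Omega$.
The orbit map $\pi:\R^d\to\Omega$, $\pi(x)=T-x$, is continuous and takes
$X^k$ into $\Omega^k$.

\begin{thm}\label{layers}
Each $\Omega^k$ is compact, and $\vH^j(\Omega^k,\Omega^{k-1})=0$ for
$j\ne k$. The map
\[
\pi^*:\vH^k(\Omega^k,\Omega^{k-1})\longrightarrow\vH^k(X^k,X^{k-1})
\]
is injective, and its image is $C^k_P(T,G)$.
\end{thm}

\begin{proof}
Moving the origin around the central cell defines a map of pairs
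\[
\Phi:(\Xi_k\times D^k,\ \Xi_k\times\partial D^k)\to(\Omega^k,\Omega^{k-1}),
\qquad \Phi(S,u)=S-\chi_S(u).
\]
It is continuous, since $\chi_S$ is locally constant in $S$. A tiling $S'$
lies in $\Omega^k\setminus\Omega^{k-1}$ exactly when the origin is interior
to one of its $k$-cells $e$. In that case $e$ is unique, $0=\chi_e(u)$ for
a unique interior point $u$ of $D^k$, and $(S'-\chi_e(0),u)$ is the only
preimage of $S'$. Thus $\Phi$ is a bijection between the complements of the
subspaces. In particular $\Omega^k=\Omega^{k-1}\cup\im\Phi$ is compact, by
induction on $k$. By (a) and (b),
\[
\vH^j(\Omega^k,\Omega^{k-1})\cong
\vH^j(\Xi_k\times D^k,\ \Xi_k\times\partial D^k)\cong\vH^{j-k}(\Xi_k),
\]
which vanishes for $j\ne k$.

For $j=k$, let a class $a$ correspond to $f\in\vH^0(\Xi_k)$. Naturality of
(b) for the inclusion $\{S\}\subset\Xi_k$ gives
$f(S)=\Phi(S,\cdot)^*a\in G$. But $\Phi(T_e,\cdot)=\pi\circ\chi_e$, so (c)
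gives $f(T_e)=(\pi^*a)(e)$. In other words, $\pi^*$ is the isomorphism
(\ref{functions}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}]
By Theorems \ref{cellular} and \ref{layers}, the complex formed by the
groups $\vH^k(\Omega^k,\Omega^{k-1})$ computes $\vH^*(\Omega)$. Since $\pi$
respects the filtrations, $\pi^*$ commutes with the connecting maps. By (c)
and Theorem \ref{layers}, it is therefore an isomorphism from this complex
onto $C_P^*(T,G)$.
\end{proof}

\nd{\bf Remark:} We obtain the same isomorphism as \cite{Sadun}. Indeed,
the projection $p_n:\Omega\to\Gamma_n$ takes $\Omega^k$ into the
$k$-skeleton of $\Gamma_n$. If $\gamma$ is a cellular cocycle on
$\Gamma_n$, the naturality in Theorem \ref{cellular} shows that the class
of the PE cocycle $(p_n\circ\pi)^*\gamma$ corresponds to $p_n^*[\gamma]$.

\section{Real cohomology}

In \cite{Sadun}, Theorem \ref{real} is derived from a de Rham theorem for
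branched manifolds. Here we stay in $\R^d$ and filter by skeleta once more.
Integration over cells defines a map
\[
I:\Lambda_P^*(T)\longrightarrow C_P^*(T,\R),
\]
which is a chain map by Stokes' theorem. In view of Theorem \ref{integer},
Theorem \ref{real} follows from the next statement. (For simplicial
tilings, PE forms and cochains are also compared in \cite{BK}.)

\begin{thm}\label{integration}
The map $I$ induces an isomorphism in cohomology.
\end{thm}

\begin{proof}
Let $F^k$ be the complex of PE forms that vanish near $X^{k-1}$, so that
$F^0=\Lambda^*_P(T)$ and $F^{d+1}=0$. The map $I$ takes $F^k$ into the
subcomplex of PE cochains of degree at least $k$. By the five lemma and
downward induction on $k$, it suffices to show that the cohomology of
$F^k/F^{k+1}$ is concentrated in degree $k$, where $I$ identifies it with
$C_P^k(T,\R)$.

First consider one closed $k$-cell $e$, with interior $e^\circ$. Let $V_e$
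be the complex of forms on $\R^d$ that vanish near $\partial e$, modulo
those that vanish near $e$. The linear retraction of $\R^d$ onto the
$k$-plane of $e$, along perpendicular lines, preserves the
$\epsilon$-neighborhoods of both $e$ and $\partial e$. Its homotopy
operator therefore acts on $V_e$, and shows that restriction to $e^\circ$
is a chain homotopy equivalence from $V_e$ to the compactly supported forms
on $e^\circ$. Since $e^\circ$ is a contractible oriented $k$-manifold,
Poincar\'e duality \cite[\S5]{BT} gives
\begin{equation}\label{onecell}
H^j(V_e)=0\ \text{ for } j\ne k,\qquad
\textstyle\int_e:H^k(V_e)\xrightarrow{\ \cong\ }\R.
\end{equation}

Call a family $(v_e)\in\prod_eV_e$, indexed by the $k$-cells of $T$,
{\em PE} if there is an $r$ such that $r$-equivalent cells carry translates
of the same element. The natural map $F^k\to\prod_eV_e$ has kernel
$F^{k+1}$ and takes values in the PE families. Every PE family arises in
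this way. To see this, take its radius $r$ to exceed $L+1$, and pick one
cell $e$ in each $r$-equivalence class. Using a cutoff function, represent
$v_e$ by a form supported within distance $1$ of $e$ and off the closed set
$X^k\setminus e^\circ$. Translate this form to the other cells of the
class. The locally finite sum of all the resulting forms belongs to $F^k$
and maps to $(v_e)$.

Thus $F^k/F^{k+1}$ is the complex of PE families. Its cohomology can be
computed cell by cell, because a primitive of an exact element, or a closed
element with prescribed integral, can be chosen once for each
$r$-equivalence class and then translated. So (\ref{onecell}) gives the
required description.
\end{proof}

\section{Appendix: Cellular cohomology of a filtered space}

The following is the standard argument for CW complexes
\cite[Theorem 3.5]{Hatcher}, which uses only exactness.

\begin{proof}[Proof of Theorem \ref{cellular}]
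Put $Y^k=Y$ for $k>d$ and $E^k=\vH^k(Y^k,Y^{k-1})$. The differential
$\delta_k$ is the composite
\[
E^k\xrightarrow{\ q_k\ }\vH^k(Y^k)\xrightarrow{\ \partial_k\ }E^{k+1}
\]
of maps from the exact sequences of the pairs $(Y^m,Y^{m-1})$. In these
sequences, the restriction $\vH^k(Y^m)\to\vH^k(Y^{m-1})$ is bijective
unless $m=k$ or $m=k+1$. Hence $\vH^k(Y^{k-1})=0$ and
$\vH^k(Y)\cong\vH^k(Y^{k+1})$, and we have exact sequences
\begin{gather*}
\vH^{k-1}(Y^{k-1})\xrightarrow{\ \partial_{k-1}\ }E^k
\xrightarrow{\ q_k\ }\vH^k(Y^k)\longrightarrow0,\\
0\longrightarrow\vH^k(Y)\longrightarrow\vH^k(Y^k)
\xrightarrow{\ \partial_k\ }E^{k+1}.
\end{gather*}
By the first, each $q_k$ is onto, and so
$\ker q_k=\im\partial_{k-1}=\im\delta_{k-1}$. Therefore $q_k$ identifies
$\ker\delta_k/\im\delta_{k-1}$ with $\ker\partial_k$, which is $\vH^k(Y)$
by the second. All these maps are natural for maps of filtered spaces.
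\end{proof}

\end{document}
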